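\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\io}{\int_\Omega}
\newcommand{\ie}{\int_{\Omega_\eps}}
\newcommand{\tm}{T_{max}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A short proof of local existence for a degenerate\\
fourth-order model of Bose-Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The equation $x^\beta u_t=(x^\alpha u^{n+2}(u^{-1})_{xx})_{xx}$ arises as a local
approximation of the Boltzmann-Nordheim equation. J\"ungel and Winkler proved that for
$1.5361\ldots<n<3$ it has a nonnegative, mass-conserving, continuous weak solution which
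exists as long as it stays bounded. A short proof of this theorem is given, valid for all
$1<n<3$. The equation is left unchanged and solved on the intervals $(\eps,L)$. The central
weighted gradient estimate is reduced to the positivity of one quadratic form in three
variables, and a single passage to the limit yields the solution on its whole interval of
existence.
\end{abstract}

\section{Introduction}

The energy distribution of a spatially homogeneous gas of weakly interacting bosons obeys
the Boltzmann-Nordheim equation, whose solutions may blow up in finite time and form a
condensate \cite{EV15}. Singularities also occur in simpler models of second order, such as
the Kompaneets equation \cite{EHV98} and the Kaniadakis-Quarati equation \cite{Tos12}.
Josserand et al.\ \cite{JPR06} proposed an approximation of fourth order. Its leading part,
with general exponents and on a bounded energy interval $\Omega=(0,L)$, leads to the problem
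\begin{equation}\label{0}
\left\{\begin{array}{ll}
 x^\beta u_t=J_{xx}, & x\in\Omega,\ t>0,\\[1mm]
 J=J_x=0, & x=0,\ t>0,\\[1mm]
 u_x=J_x=0, & x=L,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\qquad & x\in\Omega,
\end{array}\right.
\end{equation}
where
\[
 J=x^\alpha u^{n+2}(u^{-1})_{xx}=-x^\alpha u^nu_{xx}+2x^\alpha u^{n-1}u_x^2 .
\]
The physical case is $\alpha=\frac{13}2$, $\beta=\frac12$, $n=2$.

Like the thin-film equation \cite{BF90}, this equation degenerates where $u$ vanishes. It
has a second degeneracy at $x=0$. J\"ungel and Winkler constructed local solutions in
\cite{JW1} and showed in \cite{JW2} that blow-up can occur. The purpose of this paper is to
simplify the existence proof of \cite{JW1}, which is the only one known to us.

Let $W^{1,2}_\gamma(\Omega)$ be the space of all $v\in W^{1,2}_{loc}(\Omega)$ for which
$\io(v^2+x^\gamma v_x^2)dx$ is finite. We write $u\in C^{4,1}$ if $u$, $u_t$, and the
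$x$-derivatives of $u$ up to order four are continuous. The solution concept is exactly that
of \cite{JW1}.\footnote{The boundary conditions in (\ref{0}) are those which this concept
encodes. The problem displayed in \cite{JW1} has $J_{xx}=0$ at $x=0$ and $u_{xxx}=0$ at
$x=L$ in place of $J_x=0$. There, as here, the theorem is a statement about
Definition \ref{defi}.}

\begin{defi}\label{defi}
Let $T\in(0,\infty]$. A nonnegative $u\in C^0(\bar\Omega\times[0,T))$ is called a
\emph{continuous weak solution} of (\ref{0}) in $\Omega\times(0,T)$ if
\begin{itemize}
\item[(i)] $u\in C^{4,1}\big(((0,L]\times(0,T))\cap\{u>0\}\big)$;
\item[(ii)] $\chi_{\{u>0\}}x^\alpha u^nu_{xx}$ and $\chi_{\{u>0\}}x^\alpha u^{n-1}u_x^2$
 belong to $L^1_{loc}(\bar\Omega\times[0,T))$;
\item[(iii)] for a.e.\ $t\in(0,T)$, the derivative $u_x(L,t)$ exists and is zero;
\item[(iv)] every $\phi\in C_0^\infty(\bar\Omega\times[0,T))$ with $\phi_x(L,\cdot)\equiv0$
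 satisfies
 \[
  -\int_0^T\!\!\io x^\beta u\phi_t\,dxdt-\io x^\beta u_0\phi(\cdot,0)\,dx
  =\int_0^T\!\!\io\chi_{\{u>0\}}J\phi_{xx}\,dxdt .
 \]
\end{itemize}
\end{defi}

\begin{theo}[Local existence]\label{main}
Let $n\in(1,3)$, $\alpha>3$, $\beta\in(-1,\alpha-4)$, and $\gamma\in(5-\alpha+\beta,1)$.
For every nonnegative $u_0\in W^{1,2}_\gamma(\Omega)$ there are $\tm\in(0,\infty]$ and a
continuous weak solution $u\in L^\infty_{loc}([0,\tm);W^{1,2}_\gamma(\Omega))$ of (\ref{0})
in $\Omega\times(0,\tm)$ such that
\begin{equation}\label{extend}
 \mbox{either}\quad\tm=\infty\quad\mbox{or}\quad
 \limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty,
\end{equation}
and such that $\io x^\beta u(x,t)dx=\io x^\beta u_0(x)dx$ for all $t\in(0,\tm)$.
\end{theo}

Theorem 1.1 of \cite{JW1} is this statement for $n\in(n^*,3)$, where $n^*=1.5361\ldots$ is
the positive root of $n^3+5n^2+16n-40$. As in that paper, the proof rests on an estimate for
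$\int x^\gamma u_x^2dx$. Three changes make it short.

First, we truncate the domain to $(\eps,L)$ and do not regularize the coefficients. All
weights then remain exact powers of $x$.

Second, we use the scale-invariant variables $x^k\partial_x^ku/u$. In these variables, every
term that comes from differentiating a weight has lower degree and is absorbed pointwise.
Only three terms remain, and they are handled by adding one exact derivative and completing
a square. This replaces the five weighted interpolation lemmas and the term-by-term
estimates of about twenty integrals in \cite[Sections 3 and 4]{JW1}. It also removes the
threshold $n^*$.

Third, we stop the approximate solutions when $t+\|u(\cdot,t)\|_{L^\infty}$ reaches a given
level. Compactness then yields $\tm$, the solution, and (\ref{extend}) together. No ODE
comparison is needed, and weak solutions never have to be restarted or glued.

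Several ingredients are borrowed. From \cite{JW1} we take the functionals
$\int x^\gamma u_x^2dx$ and $\int x^\beta u^{-2}dx$, the use of the vanishing order
$\frac5{n+2}$ at $x=L$, and the separate treatment of $\{u>0\}$ and $\{u=0\}$ in the limit.
The arguments for positivity and for H\"older continuity in time follow the pattern of
Bernis and Friedman \cite{BF90}. Treating integration by parts as algebra in the variables
$\partial_x^ku/u$ is the method of J\"ungel and Matthes \cite{JM06}, and Lemma \ref{lem.ineq}
is a weighted relative of the inequalities of Bernis \cite{Be96}. The only result we quote
from parabolic theory is the linear Schauder theorem, stated in Section \ref{sec.ex}.

Section \ref{sec.approx} introduces the truncated problems. Sections \ref{sec.ineq} and
\ref{sec.est} contain the gradient estimate, and Section \ref{sec.hoelder} turns it into a
H\"older bound. The truncated problems are solved in Section \ref{sec.ex}, and the limit is
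taken in Section \ref{sec.proof}.

\section{A family of truncated problems}\label{sec.approx}

From now on the hypotheses of Theorem \ref{main} are in force. We put
\[
 \kappa:=\alpha-\beta+\gamma-6>-1,\qquad \theta:=\tfrac12\min\{1,1-\gamma\},
\]
and note that $\alpha-\beta-\gamma>3$. Constants $C$ may depend on
$n,\alpha,\beta,\gamma,L$, and the initial data. Any further dependence, in particular on
$\eps$, will be indicated. The Cauchy-Schwarz inequality gives
\begin{equation}\label{embed}
 |v(x)-v(y)|\le C|x-y|^\theta\Big(\int_y^x z^\gamma v_x^2(z)\,dz\Big)^{1/2}
 \qquad\mbox{for }0\le y<x\le L,
\end{equation}
so that $u_0\in C^0(\bar\Omega)$.

Let $\eps$ run through a sequence in $(0,\frac L2)$ which tends to zero, and let
$\Oe:=(\eps,L)$. Choose $g_\eps\in C_0^\infty(\Oe)$ with
$\io x^\gamma(g_\eps-u_{0x})^2dx\to0$. Since $\gamma<1$, also $g_\eps\to u_{0x}$ in
$L^1(\Omega)$. Hence the smooth functions
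\[
 u_{0\eps}(x):=u_0(0)+\eps+\|g_\eps-u_{0x}\|_{L^1(\Omega)}+\int_0^xg_\eps(y)dy
 \ \ge\ u_0(x)+\eps
\]
converge to $u_0$ uniformly and in $W^{1,2}_\gamma(\Omega)$. They are constant near both
ends of $\Oe$. We consider
\begin{equation}\label{0eps}
\left\{\begin{array}{ll}
 x^\beta u_t=J_{xx}, & x\in\Oe,\ t>0,\\[1mm]
 u_x=(x^\alpha u_{xx})_x=0,\qquad & x\in\partial\Oe,\ t>0,\\[1mm]
 u(x,0)=u_{0\eps}(x), & x\in\Oe .
\end{array}\right.
\end{equation}
We write $|\cdot|_{s,Q}$, or just $|\cdot|_s$, for the norm of the parabolic H\"older space
$C^{s,s/4}(Q)$. A \emph{solution on $[0,T]$} is a positive function in
$C^{4+\theta,1+\theta/4}(\bar\Omega_\eps\times[0,T])$ which satisfies (\ref{0eps}). It is
called \emph{$M$-bounded} if $T\le M$ and $u\le M$.

Wherever $u_x=0$, we have $J_x=-u^n(x^\alpha u_{xx})_x$. Every solution therefore satisfies
\begin{equation}\label{mass}
 u_x=J_x=0\quad\mbox{on }\partial\Oe,\qquad\mbox{and hence}\qquad
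 \ie x^\beta u\,dx=\ie x^\beta u_{0\eps}\,dx .
\end{equation}

\section{A weighted integral inequality}\label{sec.ineq}

For a positive function $u$, let
\[
 a:=\frac{xu_x}u,\qquad b:=\frac{x^2u_{xx}}u,\qquad c:=\frac{x^3u_{xxx}}u,\qquad
 R:=1+|a|+|b|^{1/2}+|c|^{1/3}.
\]
The symbol $O(R^k)$ stands for a quantity of modulus at most $CR^k$. Thus
$a^ib^jc^l=O(R^{i+2j+3l})$. The leading part of the dissipation will turn out to be
\[
 S:=c^2-(4-n)abc-2(n-1)a^3c .
\]

\begin{lem}[Coercivity]\label{lem.ineq}
There are $\mu>0$ and $C>0$, independent of $\eps$, such that every positive
$u\in C^3(\bar\Omega_\eps)$ with $u_x=0$ on $\partial\Oe$ satisfies
\[
 \ie x^\kappa u^{n+2}S\,dx\ge\ie x^\kappa u^{n+2}(\mu R^6-CR^5)\,dx .
\]
\end{lem}

\begin{proof}
We have $xa_x=a+b-a^2$ and $xb_x=2b+c-ab$. For $\Phi\in C^1(\R^2)$ it follows that
$(x^{\kappa+1}u^{n+2}\Phi(a,b))_x=x^\kappa u^{n+2}\,\D\Phi$, where
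\[
 \D\Phi:=\big(\kappa+1+(n+2)a\big)\Phi+(a+b-a^2)\Phi_a+(2b+c-ab)\Phi_b .
\]
If $\Phi(0,\cdot)\equiv0$, then $\ie x^\kappa u^{n+2}\D\Phi\,dx=0$, because $a=0$ on
$\partial\Oe$. It thus suffices to find such a $\Phi$ for which
$S+\D\Phi\ge\mu R^6-CR^5$ pointwise. We compute
\begin{align*}
 \D(a^3b)&=a^3c+3a^2b^2+(n-2)a^4b+O(R^5),\\
 \D(a^5)&=5a^4b-(3-n)a^6+O(R^5),\\
 \D(ab|b|)&=|b|^3+2a|b|c+(n-1)a^2b|b|+O(R^5)\ \ge\ |b|^3-3(c^2+a^2b^2)-CR^5 .
\end{align*}
Let $\Phi_0:=(n+1)a^3b-\frac45a^5$. By the first two lines,
$S+\D\Phi_0=P(c,ab,a^3)+O(R^5)$ with
\begin{align*}
 P(X,Y,Z)&=X^2-(4-n)XY+3(n+1)Y^2+(3-n)\Big(XZ-(n+2)YZ+\frac45Z^2\Big)\\
 &=\Big(X-\frac{4-n}2Y+\frac{3-n}2Z\Big)^2\\
 &\quad+\frac14\Big[(20n-n^2-4)Y^2-6n(3-n)YZ+\frac{(3-n)(5n+1)}5Z^2\Big].
\end{align*}
For $1<n<3$, the form in square brackets has a positive coefficient of $Z^2$, and its
determinant is
\[
 \frac{3-n}5\Big((20n-n^2-4)(5n+1)-45n^2(3-n)\Big)=\frac45(3-n)(n-1)(10n^2+n+1)>0 .
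\]
Hence $P\ge4\delta(X^2+Y^2+Z^2)$ for some $\delta>0$, and $\Phi:=\Phi_0+\delta ab|b|$
satisfies
\[
 S+\D\Phi\ge\delta(a^6+|b|^3+c^2)-CR^5 .
\]
Since $1\le R^6\le4^5(1+a^6+|b|^3+c^2)$, the claim follows with $\mu=4^{-5}\delta$.
\end{proof}

In this notation, the computation in \cite{JW1} gives $a^3b$ the coefficient $2(n-1)$ instead
of $n+1$, so as to eliminate $a^3c$. That choice is the source of the threshold $n^*$.

\section{An a priori estimate for $\int x^\gamma u_x^2$}\label{sec.est}

All derivatives of $u$ that matter will be controlled by the single function
\[
 H:=x^{\kappa/2}u^{(n+2)/2}R^3 .
\]

\begin{lem}[Gradient and flux estimates]\label{lem.est}
Every $M$-bounded solution on $[0,T]$ satisfies
\begin{equation}\label{est}
 \sup_{t\in[0,T]}\ie x^\gamma u_x^2\,dx+\int_0^T\!\!\ie H^2\,dxdt\le C(M)
\end{equation}
and, pointwise,
\begin{equation}\label{flux}
 |J_x|+x^{-1}\big(|J|+x^\alpha u^n|u_{xx}|+x^\alpha u^{n-1}u_x^2\big)
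 \le Cx^{\beta+1}u^{n/2}H .
\end{equation}
\end{lem}

\begin{proof}
Direct differentiation gives $J=x^{\alpha-2}u^{n+1}(2a^2-b)$ and
\begin{align*}
 J_x&=-x^{\alpha-3}u^{n+1}\big(c-(4-n)ab-2(n-1)a^3+O(R^2)\big),\\
 \big(x^{-\beta}(x^\gamma u_x)_x\big)_x&=x^{\gamma-\beta-3}u\,\big(c+O(R^2)\big).
\end{align*}
So the left-hand side of (\ref{flux}) is at most
$Cx^{\alpha-3}u^{n+1}R^3=Cx^{(\alpha+\beta-\gamma)/2}u^{n/2}H$. This proves (\ref{flux}),
because $\alpha-\beta-\gamma>2$. Next, we integrate by parts using (\ref{mass}) and apply
Lemma \ref{lem.ineq}:
\begin{align*}
 \frac d{dt}\ie x^\gamma u_x^2\,dx
 &=-2\ie(x^\gamma u_x)_xu_t\,dx=2\ie\big(x^{-\beta}(x^\gamma u_x)_x\big)_xJ_x\,dx\\
 &=-2\ie x^\kappa u^{n+2}\big(S+O(R^5)\big)dx
 \le\ie x^\kappa u^{n+2}(-2\mu R^6+CR^5)\,dx .
\end{align*}
(The first equality follows from difference quotients in $t$ and does not require $u_{xt}$.)
Since $CR^5-\mu R^6$ is bounded above, we arrive at
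\[
 \frac d{dt}\ie x^\gamma u_x^2\,dx+\mu\ie H^2\,dx\le C\ie x^\kappa u^{n+2}\,dx .
\]
The right-hand side is at most $CM^{n+2}$, as $\kappa>-1$. Integration in time yields
(\ref{est}).
\end{proof}

\section{A uniform H\"older bound}\label{sec.hoelder}

\begin{lem}[H\"older bound]\label{lem.hoelder}
Every $M$-bounded solution on $[0,T]$ satisfies
$|u|_{\theta,\bar\Omega_\eps\times[0,T]}\le C(M)$.
\end{lem}

\begin{proof}
The bound in $x$ follows from (\ref{embed}) and (\ref{est}). Let $x_0\in\bar\Omega_\eps$,
$0\le s<t\le T$, and $h:=(t-s)^{1/4}$. As $u\le M$, we may assume that $h\le\frac L2$. Choose
a nonnegative $\psi\in C_0^\infty(\Oe)$, supported within distance $h$ of $x_0$, with
$\int\psi\,dx=1$ and $\|\psi\|_{W^{1,2}}\le Ch^{-3/2}$. By (\ref{flux}),
\[
 \Big|\ie\psi u_t\,dx\Big|=\Big|\ie(x^{-\beta}\psi)_xJ_x\,dx\Big|
 \le C(M)h^{-3/2}\|H\|_{L^2(\Oe)} .
\]
At each time, $\int\psi u\,dx$ differs from the value of $u$ at $x_0$ by at most
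$C(M)h^\theta$. Integrating over $(s,t)$ and using (\ref{est}) and $\theta\le\frac12$, we find
\[
 |u(x_0,t)-u(x_0,s)|\le C(M)\big(h^\theta+h^{-3/2}(t-s)^{1/2}\big)\le C(M)h^\theta .\qedhere
\]
\end{proof}

\section{Existence in the truncated problems}\label{sec.ex}

For fixed $\eps$, a bounded solution stays away from zero.

\begin{lem}[Positivity]\label{lem.pos}
Every $M$-bounded solution satisfies $1/u\le C(\eps,M)$.
\end{lem}

\begin{proof}
Let $v:=1/u$, so that $J=x^\alpha u^{n+2}v_{xx}$ and $v_x=-a/(xu)$. By (\ref{mass}),
\begin{align*}
 \frac d{dt}\ie x^\beta v^2dx&=-2\ie(v^3)_{xx}J\,dx
 =-6\ie x^\alpha u^nv_{xx}^2\,dx-4\ie x^\alpha u^{n+1}(v_x^3)_x\,dx\\
 &\le4\ie(x^\alpha u^{n+1})_xv_x^3\,dx
 =-4\ie x^{\alpha-4}u^{n-2}\big((n+1)a^4+\alpha a^3\big)dx .
\end{align*}
The polynomial in $a$ is bounded below and $\alpha-4>\beta$, so the last expression is at
most $CM^n\ie x^\beta v^2dx$. Gronwall's lemma gives $\ie u^{-2}dx\le C(\eps,M)$. If
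$u(\cdot,t)$ attains its minimum $\sigma$ at $x_0$, then
$u^2(x,t)\le2\sigma^2+K|x-x_0|$ with $K=K(\eps,M)$, by (\ref{est}). Hence
$\int_0^{L/4}(2\sigma^2+Ky)^{-1}dy\le C(\eps,M)$. This bounds $\sigma$ from below, since the
integral diverges as $\sigma\to0$.
\end{proof}

The rest of this section is routine parabolic theory, which we include for completeness. It
relies on the following special case of the linear Schauder theorem
\cite[Theorem 4.9]{Sol65}. The boundary operators have principal parts $\partial_x$ and
$\partial_x^3$, and so satisfy the complementing condition.

\begin{theo}[Linear Schauder theory]\label{schauder}
Let $I\subset(0,\infty)$ be a compact interval and $Q=I\times[0,\tau]$. Suppose that
$A,f\in C^{\theta,\theta/4}(Q)$ with $A\ge1/\Lambda>0$ and $|A|_\theta\le\Lambda$, and that
$v_0\in C^{4+\theta}(I)$ satisfies the boundary conditions below. Then the problem
\[
 v_t+Av_{xxxx}=f\ \mbox{ in }Q,\qquad v_x=(x^\alpha v_{xx})_x=0\ \mbox{ on }\partial I,\qquad
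 v(\cdot,0)=v_0
\]
has a unique solution in $C^{4+\theta,1+\theta/4}(Q)$, and
$|v|_{4+\theta}\le C(|f|_\theta+\|v_0\|_{C^{4+\theta}})$. The constant depends only on
$\alpha$, $\theta$, $I$, $\Lambda$, and an upper bound for $\tau$.
\end{theo}

Our equation has the form $u_t+A(u)u_{xxxx}=F(u)$, where $A(u)=x^{\alpha-\beta}u^n$ and
$F(u)$ is a linear combination of terms
\begin{equation}\label{terms}
 x^pu^q\,\partial_x^{k_1}u\cdots\partial_x^{k_m}u\qquad\mbox{with}\quad
 p,q\in\R,\quad 1\le k_i\le3,\quad k_1+\dots+k_m\le4 .
\end{equation}

\begin{lem}[Higher regularity]\label{lem.reg}
Let $u$ be a solution, and let $Q=I\times[t_0,t_0+\tau]$ be a closed rectangle in its domain
on which $u\ge1/\Lambda>0$ and $|u|_{\theta,Q}\le\Lambda$. For
$0<r\le r_0:=\frac14\min\{1,|I|,\tau\}$, put
\[
 Q_r:=\big\{(x,t)\in Q:\ t\ge t_0+r,\ \ |x-y|\ge r\mbox{ for all }
 y\in\partial I\setminus\partial\Oe\big\}.
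\]
Then $|u|_{4+\theta,Q_r}\le C(I,\tau,\Lambda)\,r^{-20/\theta}$.
\end{lem}

\begin{proof}
Here constants may depend on $I,\tau,\Lambda$. Let $N(r):=1+|u|_{4+\theta,Q_r}$ and
$N:=N(r/2)$. We interpolate $u(\cdot,t)$ between $C^\theta$ and $C^{4+\theta}$, and
$u(\cdot,t)-u(\cdot,s)$ between $C^0$ and $C^4$. On $Q_{r/2}$ this gives
\[
 \|\partial_x^ku\|_{L^\infty}\le CN^{(k-\theta)/4},\qquad
 |\partial_x^ku|_\theta\le CN^{k/4}\qquad(k=1,2,3).
\]
The norm $|\cdot|_\theta$ of a term (\ref{terms}) is therefore at most
$CN^{(k_1+\dots+k_m-(m-1)\theta)/4}$. This does not exceed $CN^{1-\theta/4}$, whether $m=1$ or
$m\ge2$.

Take a cut-off function $\zeta=\zeta_1(x)\zeta_2(t)$ which equals $1$ on $Q_r$, vanishes on
$Q\setminus Q_{r/2}$, and has $j$-th derivatives bounded by $C_jr^{-j}$. Then $\zeta u$
vanishes at $t=t_0$, satisfies the boundary conditions of Theorem \ref{schauder}, and solves
\[
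 (\zeta u)_t+A(u)(\zeta u)_{xxxx}=\zeta F(u)+\zeta_tu
 +A(u)\sum_{k=0}^3\binom4k\partial_x^{4-k}\zeta\,\partial_x^ku\qquad\mbox{in }Q.
\]
Consequently $N(r)\le Cr^{-5}N(r/2)^{1-\theta/4}$. The finite number
$\Sigma:=\sup_{r\le r_0}r^{20/\theta}N(r)$ thus satisfies $\Sigma\le C\Sigma^{1-\theta/4}$,
whence $\Sigma\le C$.
\end{proof}

\begin{lem}[Existence and extensibility]\label{lem.ex}
For each $\eps$ there are $T_\eps\in(0,\infty]$ and a function $u_\eps$ which is a solution on
$[0,T]$ for all $T<T_\eps$, and for which $t+\|u_\eps(\cdot,t)\|_{L^\infty}$ is unbounded on
$[0,T_\eps)$.
\end{lem}

\begin{proof}
Here constants may depend on $\eps$. Let $v_0$ satisfy the boundary conditions, and let
$\Lambda$ be the least positive integer with $v_0\ge1/\Lambda$ and
$\|v_0\|_{C^{4+\theta}}\le\Lambda$. For $\rho\ge\Lambda$ and $\tau\le1$, let $B$ be the set of
all $u$ on $\bar\Omega_\eps\times[0,\tau]$ with $u(\cdot,0)=v_0$ and $|u|_{4+\theta}\le\rho$.
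Any $w$ with $w(\cdot,0)=0$ satisfies $|\partial_x^kw|_\theta\le C\tau^{1/4}|w|_{4+\theta}$ for
$0\le k\le3$. For small $\tau$, all $u,\tilde u\in B$ are therefore bounded below by
$1/(2\Lambda)$, and $f(u):=(A(v_0)-A(u))u_{xxxx}+F(u)$ obeys
\[
 |f(u)-f(\tilde u)|_\theta\le C(\Lambda,\rho)\tau^{1/4}|u-\tilde u|_{4+\theta},\qquad
 |f(v_0)|_\theta\le C(\Lambda).
\]
Map $u\in B$ to the solution $v$ from Theorem \ref{schauder} with data $A(v_0)$, $f(u)$, and
$v_0$. If we choose first $\rho=\rho(\Lambda)$ large and then $\tau=\tau(\Lambda)$ small, this
is a contraction of $B$ into itself. Its fixed point is positive and solves the equation and
the boundary conditions for a time $\tau(\Lambda)$.

We start from $u_{0\eps}$ and repeat this step indefinitely. By the equation, $u_t$ is
continuous at the junctions, so we obtain a solution $u_\eps$ up to the sum $T_\eps$ of the
step lengths. Suppose that $t+\|u_\eps(\cdot,t)\|_{L^\infty}\le M$ on $[0,T_\eps)$. By Lemmas
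\ref{lem.hoelder} and \ref{lem.pos}, we may apply Lemma \ref{lem.reg} on
$\bar\Omega_\eps\times[t-\frac12T_\eps,t]$, uniformly in $t\in[\frac12T_\eps,T_\eps)$. Hence
$\Lambda$ stays bounded during the iteration. The step lengths are then bounded below, which
contradicts $T_\eps\le M$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec.proof}

Let $J_\eps$ and $H_\eps$ be the functions $J$ and $H$ associated with $u_\eps$. For
$0\le x<\eps$ we set $u_\eps(x,t):=u_\eps(\eps,t)$ and $J_\eps:=H_\eps:=0$.

\medskip\noindent
\underline{Step 1.}\quad\emph{Construction of $\tm$ and $u$.}
For each integer $M>\sup_\eps\|u_{0\eps}\|_{L^\infty}$, Lemma \ref{lem.ex} provides a first
time $\tau_{\eps,M}\in(0,T_\eps)$ at which
\[
 t+\|u_\eps(\cdot,t)\|_{L^\infty}=M .
\]
On $[0,\tau_{\eps,M}]$ the solution $u_\eps$ is $M$-bounded. By Lemma \ref{lem.hoelder}, the
stopped functions $u_\eps(x,\min\{t,\tau_{\eps,M}\})$ are therefore bounded and
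equicontinuous for fixed $M$, and they are constant in time for $t\ge M$. The
Arzel\`a-Ascoli theorem and a diagonal argument give a subsequence of $\eps$ along which, for
every $M$, they converge uniformly to some $u^M\ge0$, and $\tau_{\eps,M}\to\tau_M$. In the
limit we have $\tau_M\le\tau_{M+1}$ and
\[
 u^M(\cdot,0)=u_0,\qquad u^{M+1}=u^M\ \mbox{ for }t\le\tau_M,\qquad
 \tau_M+\|u^M(\cdot,\tau_M)\|_{L^\infty}=M .
\]
These identities force $0<\tau_M<\tau_{M+1}$. We define $\tm:=\lim_{M\to\infty}\tau_M$, and
$u:=u^M$ for $t\le\tau_M$. Then $u\in C^0(\bar\Omega\times[0,\tm))$. If $\tm<\infty$, then
$\|u(\cdot,\tau_M)\|_{L^\infty}=M-\tau_M\to\infty$, which proves (\ref{extend}).

\medskip\noindent
\underline{Step 2.}\quad\emph{Conservation of mass and regularity.}
It suffices to check the remaining assertions on $(0,T)$ for a fixed $T<\tm$. Choose $M$ with
$\tau_M>T$; constants may now depend on $M$. For small $\eps$, $u_\eps$ is an $M$-bounded
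solution on $[0,T]$, and $u_\eps\to u$ uniformly in $\bar\Omega\times[0,T]$. As $\beta>-1$,
conservation of mass follows from (\ref{mass}). Weak lower semicontinuity in (\ref{est})
gives $u\in L^\infty((0,T);W^{1,2}_\gamma(\Omega))$.

Let $G:=((0,L]\times(0,T))\cap\{u>0\}$. On any closed rectangle in $G$, Lemma \ref{lem.reg}
applies to $u_\eps$ for all small $\eps$ with the same $\Lambda$, by uniform convergence and
Lemma \ref{lem.hoelder}. Hence
\begin{equation}\label{conv}
 u_\eps\to u\qquad\mbox{in }C^{4,1}_{loc}(G),
\end{equation}
including at the points of $G$ with $x=L$. This proves (i) in Definition \ref{defi}.

\medskip\noindent
\underline{Step 3.}\quad\emph{The boundary condition at $x=L$.}
If $u(L,t)>0$, then $u_x(L,t)=0$ by (\ref{conv}). To treat the other times, let
$w_\eps:=u_\eps^{(n+2)/6}$. Since $|a|\le R$, we have $w_{\eps x}^6\le CH_\eps^2$ for
$x\ge\frac L2$. By (\ref{est}) and Fatou's lemma,
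\[
 \liminf_{\eps\to0}\|w_{\eps x}(\cdot,t)\|_{L^6(L/2,L)}<\infty\qquad\mbox{for a.e.\ }t\in(0,T).
\]
For such $t$, the limit $u^{(n+2)/6}(\cdot,t)$ is H\"older continuous on $[\frac L2,L]$ with
exponent $\frac56$. If $u(L,t)=0$, we infer that
$0\le u(x,t)\le C(t)(L-x)^{5/(n+2)}=o(L-x)$, because $n<3$. This proves (iii).

\medskip\noindent
\underline{Step 4.}\quad\emph{The integral identity.}
By (\ref{est}), (\ref{flux}), (\ref{conv}), and Fatou's lemma, both functions in (ii) belong to
$L^2(\Omega\times(0,T))$. Moreover $|J_\eps|\le Cu_\eps^{n/2}H_\eps$. Thus $J_\eps$ is bounded
in $L^2$ and tends to $J$ pointwise in $G$. Outside $G$, where $u_\eps\to0$ uniformly, it
tends to zero in $L^2$. Vitali's theorem yields
\begin{equation}\label{Jconv}
 J_\eps\to\chi_{\{u>0\}}J\qquad\mbox{in }L^1(\Omega\times(0,T)).
\end{equation}
Let $\phi$ be as in (iv). Testing (\ref{0eps}) with $\phi$ and using (\ref{mass}), we obtain
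\[
 -\int_0^T\!\!\ie x^\beta u_\eps\phi_t\,dxdt-\ie x^\beta u_{0\eps}\phi(\cdot,0)\,dx
 =\int_0^T\!\!\ie J_\eps\phi_{xx}\,dxdt+\int_0^TJ_\eps(\eps,t)\phi_x(\eps,t)\,dt .
\]
The last integral tends to zero by (\ref{est}), since (\ref{flux}) shows that
\[
 |J_\eps(\eps,t)|\le\int_\eps^{2\eps}\Big(\frac{|J_\eps|}\eps+|J_{\eps x}|\Big)dx
 \le C\sqrt\eps\,\|H_\eps(\cdot,t)\|_{L^2(\Omega)} .
\]
The other three terms converge to those in (iv), by uniform convergence and (\ref{Jconv}).
The theorem is proved. \qed

\end{document}
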